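\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\fE}{\mathfrak E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\nm}[1]{\|#1\|}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Long time existence of steep water waves]{A short proof of the long time existence of steep water waves in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Wu proved that 2d gravity water waves of infinite depth exist for a time of order $\eps^{-3}$ when a scaling invariant norm of the data, and the norm one derivative higher, have size $\eps$. She obtained the time $\eps^{-5/2}$ when only the first norm is small. We give a short proof of this theorem. Our energies are built from the powers of one positive operator. Their time derivatives are exact combinations of a single quartic form, whose symbol is the least of four frequencies. The quartic corrections come from a division of polynomials, and the quintic errors from one commutator estimate. The proof also shows that Wu's hypothesis on a product of two energies is not needed for the lifespan bound. As a result it applies to interfaces of any prescribed steepness.
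\end{abstract}

\maketitle

\section{Introduction}

We study an ideal, irrotational fluid of unit density that fills a planar region $\Omega(t)$ of infinite depth below a free surface. With unit gravity and no surface tension, the velocity $\mathbf v$ and the pressure $p$ obey
\begin{equation}\label{euler}
\begin{cases}
\mathbf v_t+(\mathbf v\cdot\nabla)\mathbf v=-(0,1)-\nabla p,\quad \operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0&\text{in }\Omega(t),\\
p=0\ \text{ and the boundary moves with the fluid}&\text{on }\partial\Omega(t).
\end{cases}
\end{equation}
At infinity the fluid is at rest and the surface is horizontal.

Local well-posedness in Sobolev spaces for large data is due to Wu \cite{wu97}. For lower regularity see Hunter, Ifrim \& Tataru \cite{hit} and Ai, Ifrim \& Tataru \cite{ait}. Because there are no three-wave resonances, data of size $\eps$ give solutions that last for a time of order $\eps^{-2}$, cf.\ \cite{wu09,hit}. Dyachenko \& Zakharov \cite{dz} found that the four-wave coefficients vanish at the non-trivial resonances; see also Craig \& Worfolk \cite{cw} and the recent explanation of Simson \cite{si}. Berti, Feola \& Pusateri \cite{bfp} turned this fact into a lifespan of order $\eps^{-3}$ for smooth periodic waves.

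On the line, Wu \cite[Theorem 3.1]{wu} reached the time $\eps^{-3}$ at low regularity, and with no smallness assumption below the scaling. Later Deng, Ionescu \& Pusateri \cite{dip} proved a quintic energy inequality with $L^\infty$ control norms, and the lifespan $\eps^{-6}$ for data that are small in an inhomogeneous Sobolev space of high order. Their result does not contain Wu's, and we know of no other proof of her theorem.

In this paper we give a new proof, see Theorem~\ref{thm:wu}. We use no result of \cite{wu}. Apart from standard inequalities, we quote only the local theory stated in Appendix~\ref{app:local}.

\subsection{The ideas of the proof and their origin}
The energies in \cite{wu} are formed from repeated material derivatives. One must then estimate up to four material derivatives of the coefficients, and correct the energies several times to avoid losing derivatives. We proceed differently in four respects.

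1. The equation can be written as $\T^2u+\Lambda u=0$. Here $\T$ is a covariant time derivative, $\Lambda$ is positive, and $[\T,\Lambda]=\Lambda S$ with $S$ explicit. We raise the regularity with $\Lambda$ instead of $\T$. The energy identity is then exact, and the energy estimate involves only one time derivative.

2. The quartic terms are encoded by a polynomial in four variables, which lies in the ideal of two simple polynomials. The corrections never have to be written out.

3. The two generators correspond to Leibniz rules for $\T$ and for $\Lambda$. These operators have the same form, so one estimate, Proposition~\ref{prop:leibniz}, proves both rules. A single sextic term loses derivatives, and it is a time derivative up to harmless errors. By scaling, all estimates can be made in inhomogeneous spaces in which every factor is small.

4. The slope is controlled by transport. Its very low frequencies hardly change along particle paths, and its other frequencies are small.

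Much of the algebra comes from \cite{wu}. Proposition~\ref{prop:structure} is a reformulation of Lemma 2.1 and Proposition 2.2 there. The use of two Leibniz rules to remove the quartic terms is the mechanism of Lemmas 2.4 and 2.5 there. The symbol $\min(k_1,k_2,k_3,k_4)$ is known from the formal equation of Dyachenko, Kachulin \& Zakharov \cite{dkz}, and our unknowns are those of Dyachenko \cite{dy}. Correcting the energy rather than the unknown follows \cite{hit}. The factorization in Lemma~\ref{lem:poly} is familiar from cubic Schr\"odinger equations, cf.\ \cite{ckstt}. The logarithmic bounds are of Brezis--Gallouet type \cite{bg}.

\subsection{Outline of the paper}
Section~\ref{sec:structure} contains the algebra and the statement of the quintic energy estimate. The existence theorems are stated in \S\ref{sec:main} and everything is proved in \S\ref{sec:proof}. Appendix~\ref{app:local} states the local theory, and Appendix~\ref{app:ineq} proves the elementary inequalities.

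\subsection{Conventions}
The Riemann mapping variable is $\alpha\in\R$, and $f'=\partial f=\partial_\alpha f$. We write $f=\int\hat f(k)e^{-ik\alpha}dk$. We call $f$ \emph{holomorphic} if $\hat f$ is supported in $k\ge0$, so that $f$ extends to the lower half plane. The projection onto such functions is $P$, and $\bar P=I-P$. We put $(f,g)=\int f\bar g\,d\alpha$ and $\nm f=\nm f_{L^2}$. Implicit constants may depend on the number $M$ in \eqref{M} and on the indices $j,r$.

\section{The structure of the water wave equation}\label{sec:structure}

Let $Z(\alpha,t)$ be the interface in the Riemann mapping variable. Let $u$ be the complex conjugate of the velocity on the interface, and let $\rho=1/Z'$. In \cite{wu} these are $\bar Z_t$ and $1/Z_{,\alpha'}$. For holomorphic $\phi,f$ put
\[
B(\phi,f)=\bar\phi f'-\partial P(\bar\phi f).
\]
This bilinear operator has the symbol $-i\min(k,l)$, where $k,l\ge0$ are the frequencies of $\phi$ and $f$. Equation \eqref{euler} takes the form (cf.\ \cite{wu97,hit})
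\begin{equation}\label{ww}
D_tu=i(1-\rho)+\rho B(u,u),\qquad D_t\rho=\rho(b'-\rho\bar u'),
\end{equation}
where $b=2\Re P(\bar\rho u)$ and $D_t=\partial_t+b\partial$. The functions $u$, $\rho-1$ and $1/\rho-1$ are holomorphic, and we assume
\begin{equation}\label{M}
M^{-1}\le|\rho|\le M .
\end{equation}
We call a solution \emph{smooth} if $u$ and $\rho-1$ belong to every $H^s$. In this section solutions are smooth, and $f,g,f_i$ are holomorphic and belong to every $H^s$. The norms
\[
L_s=\big(\nm u_{\dot H^{s/2}}^2+\nm{\rho-1}_{\dot H^{(s-1)/2}}^2\big)^{1/2}
\]
are logarithmically convex in $s$.

Let $\mu(k_1,k_2,k_3,k_4)=\max(0,\min_ik_i)$, and define
\[
\Q(f_1,f_2;f_3,f_4)=2\pi\int_{k_1+k_2=k_3+k_4}\mu(k)\,\hat f_1(k_1)\hat f_2(k_2)\overline{\hat f_3(k_3)\hat f_4(k_4)}\,dk_1dk_2dk_3 .
\]
The form $\Q$ is symmetric within each of the two \emph{groups} $\{1,2\}$ and $\{3,4\}$. It is conjugated when the groups are exchanged. It ignores negative frequencies, so we may also insert arguments that are not holomorphic. Define the holomorphic function $\{f_1,f_2,f_3\}$ by
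\[
(\{f_1,f_2,f_3\},g)=\Q(f_1,f_2;f_3,g).
\]

Let $\phi_0=u$, $v_0=b$, $\phi_1=\rho-1$ and $v_1=|\rho|^2$. For $p=0,1$ we have $v_p=p+2\Re P(\bar\rho\phi_p)$. Set
\begin{equation}\label{V}
V_pf=v_pf'-\rho B(\phi_p,f),\qquad \T=\partial_t+V_0,\qquad \Lambda=iV_1 .
\end{equation}
Then
\[
V_0f=(b-\rho\bar u)f'+\rho\,\partial P(\bar uf),\qquad \Lambda f=i\rho\,\partial P(\bar\rho f).
\]
Since $b-\rho\bar u=P(\bar\rho u-\rho\bar u)$, both operators preserve holomorphic functions. The operator $\Lambda$ is symmetric, and $(\Lambda f,f)=\nm{P(\bar\rho f)}_{\dot H^{1/2}}^2$. Finally, let
\[
u_0=u,\qquad u_1=i(1-\rho),\qquad u_{n+2}=-\Lambda u_n,
\]
\[
S_pf=\{u_1,f,\phi_p\}+\{\phi_p,f,u_1\}.
\]
As $\phi_1=iu_1$, we have $S_1=0$. We write $S=S_0$.

\begin{lemma}\label{lem:adjoint}
For $p=0,1$, we have $(V_pf,g)+(f,V_pg)=-(S_pf,g)$.
\end{lemma}

\begin{proof}
After an integration by parts, the left side equals $-W(f,g)-\overline{W(g,f)}$, where
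\[
W(f,g)=\big(f\,\partial\bar P(\rho\bar\phi_p)+\rho B(\phi_p,f),\,g\big).
\]
Let $k_1,\dots,k_4\ge0$ be the frequencies of $\rho,f,\phi_p,g$, so that $k_1+k_2=k_3+k_4$. The symbol of $W$ is
\[
i(k_3-k_1)_+-i\min(k_2,k_3)=-i\min(k_1,k_2,k_3,k_4).
\]
It vanishes at $k_1=0$, and $u_1=-i(\rho-1)$. Hence $W(f,g)=\Q(u_1,f;\phi_p,g)$.
\end{proof}

\begin{proposition}\label{prop:structure}
We have $\T u_0=u_1$ and $\T u_1=u_2$. For time dependent holomorphic $f,g,q$,
\begin{gather}
\tfrac d{dt}(f,g)=(\T f,g)+(f,\T g)+(Sf,g),\label{metric}\\
\T(\rho q')=\rho\,(PD_tq)',\qquad PD_tP(\bar\rho f)=P\big(\bar\rho\,(\T+S)f\big),\label{intertwine}\\
\T\Lambda=\Lambda(\T+S).\label{comm}
\end{gather}
\end{proposition}

\begin{proof}
Note that $\T=D_t-\rho B(u,\cdot)$. So the first equation in \eqref{ww} says $\T u_0=u_1$. The second gives
\[
\T(\rho-1)=\rho\,\partial\big(b-\bar P(\rho\bar u)\big)=-i\Lambda u,
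\]
that is, $\T u_1=u_2$. Identity \eqref{metric} is Lemma~\ref{lem:adjoint}.

By \eqref{ww} and $[D_t,\partial]=-b'\partial$, we have $\T(\rho q')=\rho\,\partial(D_tq-\bar P(\bar u\rho q'))$. Since $b-\rho\bar u$ is holomorphic, $\bar P(\bar u\rho q')=\bar PD_tq$. This is the first identity in \eqref{intertwine}.

Next take $q=P(\bar\rho f)$ and any holomorphic $y(\alpha,t)$, and differentiate $(f,\rho y')=(q,y')$ in time. By \eqref{metric} and the identity just proved, the left side gives $((\T+S)f,\rho y')+(q,(D_ty)')$. The right side gives $(D_tq,y')+(q,(D_ty)')$. This proves the second identity in \eqref{intertwine}. Together the two identities give \eqref{comm}.
\end{proof}

It follows from \eqref{metric} and \eqref{comm} that
\begin{equation}\label{power}
\tfrac d{dt}(\Lambda^nf,f)=2\Re(\T f,\Lambda^nf)+\sum_{a=0}^n(S\Lambda^af,\Lambda^{n-a}f).
\end{equation}
For $j\ge1$, our basic energy is
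\begin{equation}\label{energy}
\E_j=(\Lambda^ju_0,u_0)+(\Lambda^{j-1}u_1,u_1)=\nm{u_j}^2+\nm{P(\bar\rho u_{j-1})}_{\dot H^{1/2}}^2 .
\end{equation}
When \eqref{power} is applied to it, the terms containing $\T$ cancel, and
\begin{equation}\label{exact}
\frac d{dt}\E_j=(-1)^j\sum_{m+n=2j}(-1)^n(Su_m,u_n).
\end{equation}

For a real polynomial $R(x_1,\dots,x_4)$, define $[R]$ by linearity from
\[
[x_1^{n_1}x_2^{n_2}x_3^{n_3}x_4^{n_4}]=\Re\Q(u_{n_1},u_{n_2};u_{n_3},u_{n_4}).
\]
Let $\pi_1=x_1+x_2+x_3+x_4$ and $\pi_2=x_1^2+x_2^2-x_3^2-x_4^2$.

\begin{lemma}\label{lem:poly}
For $j\ge2$ there are real homogeneous polynomials $C_j$ and $\tilde C_j$, of degrees $2j$ and $2j-1$, in which no pure power $x_i^n$ occurs, such that
\[
\tfrac d{dt}\E_j=[\pi_1C_j]+[\pi_2\tilde C_j].
\]
\end{lemma}

\begin{proof}
Let $\eta(x,y)=(x^{2j+1}+y^{2j+1})/(x+y)$. By \eqref{exact} and the symmetry of $\Q$, we have $\frac d{dt}\E_j=[R]$ with
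\[
R=\tfrac12(-1)^j\big((x_1+x_3)\,\eta(x_2,x_4)+(x_2+x_4)\,\eta(x_1,x_3)\big).
\]
On the hyperplane $\pi_1=0$,
\[
R=-\tfrac12(-1)^j\sum_ix_i^{2j+1},\qquad \pi_2=2(x_1+x_3)(x_1+x_4).
\]
There $R$ vanishes whenever $x_1+x_3=0$ or $x_1+x_4=0$, so it is divisible by $\pi_2$. Thus $R=\pi_1C_j+\pi_2\tilde C_j$ for some $C_j,\tilde C_j$.

We may replace this pair by $(C_j-\pi_2F,\ \tilde C_j+\pi_1F)$. A suitable combination $F$ of the $x_i^{2j-2}$ removes the pure powers from $C_j$. Then $R$ and $C_j$ vanish on the coordinate axes, and hence so does $\tilde C_j$.
\end{proof}

The failure of the Leibniz rule for $V_p$ is measured by
\[
\D_p(f_1,f_2;f_3,f_4)=\sum_{i=1}^4\Q(\dots V_pf_i\dots),
\]
where only the $i$-th argument is changed in the $i$-th term. By the definitions and Lemma~\ref{lem:adjoint}, with $H=\{f_1,f_2,f_3\}$,
\begin{gather}
\tfrac d{dt}\Q(f_1,f_2;f_3,f_4)=\sum_{i=1}^4\Q(\dots\T f_i\dots)-\D_0(f_1,f_2;f_3,f_4),\label{rule0}\\
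(\T H,f_4)=\sum_{i=1}^3\Q(\dots\T f_i\dots)-\D_0(f_1,f_2;f_3,f_4)-(SH,f_4),\label{ruleH}\\
\sum_{i=1}^2\Q(\dots\Lambda f_i\dots)-\sum_{i=3}^4\Q(\dots\Lambda f_i\dots)=i\,\D_1(f_1,f_2;f_3,f_4).\label{rule1}
\end{gather}
So, up to terms of degree five and higher, $[\pi_1C_j]$ is the derivative of $[C_j]$, and $[\pi_2\tilde C_j]$ vanishes.

One more correction is needed at the top order. Let
\[
G=G_1=Su,\qquad G_{n+2}=-\Lambda G_n\quad(n\text{ odd}).
\]
Let $c_j$ be the sum of the coefficients in $C_j$ of the monomials $x_i^nx_l^{2j-n}$ with $i\in\{1,2\}$, $l\in\{3,4\}$ and $n$ even. Define
\begin{equation}\label{corrected}
\fE_j=\E_j-[C_j]+c_j\,(G,G_{2j-1}).
\end{equation}

\begin{theorem}\label{thm:energy}
Let $j\ge2$, $r\ge j$ and $r>3$. At any time at which a smooth solution satisfies \eqref{M} and $L_2$ is small enough, depending on $M$ and $j$,
\begin{equation}\label{quintic}
\fE_j\approx L_j^2,\qquad \Big|\frac d{dt}\fE_j\Big|\lec L_2^{5-\theta}L_r^{\theta},\qquad\theta=\frac{2j-3}{r-2}.
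\end{equation}
In particular,
\begin{equation}\label{tame}
\Big|\frac d{dt}\fE_j\Big|\lec L_2^{5/2}L_4^{1/2}\,\fE_j\qquad\text{for }j=2,3,4.
\end{equation}
\end{theorem}

To get \eqref{tame} from \eqref{quintic}, take $r=4$ for $j=2,4$. For $j=3$ take $r=16/5$ and use $L_{16/5}\le L_3^{4/5}L_4^{1/5}$. The theorem is proved in \S\ref{sec:energyproof}.

\subsection{Scaling}\label{sec:scaling}
Equation \eqref{ww} and condition \eqref{M} are invariant under
\[
(u,\rho)\mapsto\big(\lambda^{-1/2}u(\lambda\alpha,\lambda^{1/2}t),\ \rho(\lambda\alpha,\lambda^{1/2}t)\big).
\]
This multiplies $L_s$ by $\lambda^{(s-2)/2}$, the energies $\E_j$ and $\fE_j$ by $\lambda^{j-2}$, and their time derivatives by $\lambda^{j-3/2}$. Thus $L_2$ and $L_1L_3$ are invariant. For a non-zero solution and any $r>2$, we can give $L_r$ any positive value at a chosen time without changing $L_2$.

\section{Long time existence}\label{sec:main}

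\begin{theorem}\label{thm:main}
For each $M\ge1$ there are $\eps_0,\mathcal T,C>0$ with the following property. Let $0<\eps\le\eps_0$ and $\ell>0$. Suppose the data satisfy \eqref{M} and
\[
L_1(0)<\infty,\qquad L_2(0)\le\eps,\qquad L_4(0)\le\ell .
\]
Then \eqref{ww} has a unique classical solution on $[0,\mathcal T\eps^{-5/2}\ell^{-1/2}]$. On this interval
\begin{equation}\label{bounds}
L_j(t)\le CL_j(0)\quad(j=2,3,4),\qquad (L_1L_3)(t)\le C\big((L_1L_3)(0)+\eps\big).
\end{equation}
The ranges of $\rho(\cdot,t)$ and $\rho(\cdot,0)$ are within Hausdorff distance $C\eps\sqrt{\log(1/\eps)}$ of each other, and \eqref{M} holds with $2M$ in place of $M$.
\end{theorem}

Wu's theorem involves two further quantities. The first is
\[
L=\nm\rho_{\dot H^{1/2}}+\nm{u'}+\nm{\rho'}_{\dot H^{1/2}}+\nm{u''}\approx L_2+L_4 .
\]
For the second, let $Q$ be the holomorphic velocity potential, so that $\rho Q'=u$. Let $\Theta^{(j)}=(PD_t)^jQ$ and
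\[
E_j=\Re\int\Big(i\,\partial\Theta^{(j+1)}\,\overline{\Theta^{(j+1)}}-i\,\partial\Theta^{(j)}\,\overline{\Theta^{(j+2)}}\Big)d\alpha .
\]

\begin{theorem}[Wu {\cite[Theorem 3.1]{wu}}]\label{thm:wu}
Let $J\ge2$, $m_0>0$ and $0<\delta<1$. There are $\eps_0=\eps_0(m_0,\delta)>0$ and an absolute constant $\mathcal T_0>0$ such that the following holds for $0<\eps\le\eps_0$. Suppose that
\[
(u(0),\rho(0)-1)\in\bigcap_{1/2\le s\le J}\dot H^s\times\dot H^{s-1/2},
\]
\[
\nm{\rho(0)-1}_{L^\infty}\le1-\delta,\qquad E_1(0)E_3(0)\le m_0^2 .
\]

1. If $L(0)\le\eps$, then \eqref{euler} has a unique classical solution on $[0,\mathcal T_0\eps^{-3}]$. It keeps the regularity of the data, and, with absolute constants,
\[
L(t)\lec\eps,\qquad\nm{\rho(t)-1}_{L^\infty}<1,\qquad E_1(t)E_3(t)\lec m_0^2 .
\]

2. If only $\nm{\rho(0)}_{\dot H^{1/2}}+\nm{u'(0)}\le\eps$, then there is a unique classical solution on $[0,\mathcal T_1\eps^{-5/2}]$, where $\mathcal T_1=\mathcal T_0L_4(0)^{-1/2}$. It keeps the regularity of the data.
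\end{theorem}

\begin{remark}
In \cite{wu} the data are fixed first, and the hypothesis reads $\nm{\rho(0)-1}_{L^\infty}<1$. The margin $\delta$ is introduced in \S4.2 there, and $m_0$, $\eps_0$, $\mathcal T_0$ are all chosen in terms of it. Here only $\eps_0$ depends on $\delta$, and $m_0$ is arbitrary.
\end{remark}

\begin{remark}
By \eqref{log} below, the hypotheses of Theorem~\ref{thm:wu} force $\nm{\rho-1}_{L^\infty}\to0$ as $\eps\to0$ with $m_0,\delta$ fixed. Those of Theorem~\ref{thm:main} do not. For example, take $u=0$ and
\[
\rho=1+\frac c{\log R}\int_{1/R}^1e^{-ik\alpha}\,\frac{dk}k,\qquad|c|<1 .
\]
Then $\nm{\rho-1}_{L^\infty}=|c|$ and $L_2+L_4\lec(\log R)^{-1/2}$. The slope at $\alpha=0$ is $|\tan\arg(1+c)|$, which can be as large as we wish and does not depend on $R$.

In general, \eqref{ww} describes a solution of \eqref{euler} as long as the interface does not cross itself. If $\nm{\rho-1}_{L^\infty}<1$, then $\Re Z'>1/2$ and the interface is a graph.
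\end{remark}

\section{The proofs}\label{sec:proof}

\subsection{The main components, and the proof of Theorems~\ref{thm:main} and \ref{thm:wu}}
Besides Theorem~\ref{thm:energy} we need two facts, proved in \S\ref{sec:lower}. The first shows that no correction is needed below the scaling.

\begin{proposition}\label{prop:low}
For a smooth solution satisfying \eqref{M}, we have $\E_1\approx L_1^2$. If $L_2+L_4\lec\eps$ is small, then $|\frac d{dt}\E_1|\lec\eps^3(L_1+\eps)$.
\end{proposition}

\begin{proposition}\label{prop:compare}
Assume \eqref{M} and $L_1+L_3<\infty$. If $L_2$ is small enough, depending on $M$, then $E_1\approx L_1^2$ and $E_3\approx L_3^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may take $\ell=\eps$.

Assume first that the data are smooth. The local solution of Theorem~\ref{thm:local} is then smooth. Indeed, $u$ stays in $L^2$ because $D_tu\in L^2$ and $b'$ is bounded. Consider an interval $[0,T]$, with $T\le(C_1\eps)^{-3}$, on which
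\begin{equation}\label{boot}
(2M)^{-1}\le|\rho|\le2M,\qquad L_2+L_4\le C_1\eps .
\end{equation}
If $C_1\eps$ is small, Theorem~\ref{thm:energy} and Gronwall's inequality give $L_j(t)\le C_0L_j(0)$ for $j=2,3,4$, where $C_0\ge1$ depends only on $M$. Fix $C_1=4C_0$. This improves the second bound in \eqref{boot}. Proposition~\ref{prop:low} gives $L_1(t)\lec L_1(0)+1$. Since $L_3(0)\le\eps$, we obtain \eqref{bounds}.

To control $\rho$, take a Schwartz function $\chi$ whose convolution multiplier equals $1$ near the origin. Let $\chi_\lambda=\lambda\chi(\lambda\,\cdot)$ with $\lambda=\eps^6$. By Cauchy--Schwarz in frequency,
\[
\nm{\rho-\chi_\lambda*\rho}_{L^\infty}\lec L_2\sqrt{\log(1/\lambda)}+L_4\lec\eps\sqrt{\log(1/\eps)} .
\]
An integration by parts gives
\[
D_t(\chi_\lambda*\rho)=\chi_\lambda*(D_t\rho+b'\rho)+\int\chi_\lambda'(\alpha-\beta)\big(b(\alpha)-b(\beta)\big)\rho(\beta)\,d\beta .
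\]
By Lemma~\ref{lem:toeplitz} and \eqref{ww}, we have $\nm{b'}+\nm{D_t\rho}\lec\eps$. In particular $|b(\alpha)-b(\beta)|\lec\eps|\alpha-\beta|^{1/2}$. Hence $|D_t(\chi_\lambda*\rho)|\lec\eps\lambda^{1/2}=\eps^4$.

So along each trajectory of $b$, the function $\rho$ changes by $O(\eps\sqrt{\log(1/\eps)})$ during $[0,T]$. This proves the assertion about the ranges, and it improves the first bound in \eqref{boot}. By continuity and Theorem~\ref{thm:local}(a), the solution exists and satisfies these bounds up to the time $(C_1\eps)^{-3}$.

For general data, replace $\rho$ by $\rho(\cdot-i/n)$ and restrict the frequencies of $u$ to $[1/n,n]$. The new data are smooth. They satisfy \eqref{M} by the maximum principle, their norms $L_s$ are no larger, and they converge to the given data in $\mathcal H^1$. By Theorem~\ref{thm:local}(a), the smooth solutions converge to the given one on compact subintervals of its lifespan within $[0,(C_1\eps)^{-3}]$. It inherits the bounds by lower semicontinuity, and therefore extends to the whole interval. It is classical, since $u'$ and $\rho$ are H\"older continuous.
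\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wu}]
If $L_2\le\eps$ and $L_1L_3\le m$, then
\begin{equation}\label{log}
\int_0^\infty\big(|\widehat{\rho-1}|+k^{1/2}|\hat u|\big)\,dk\lec\eps\sqrt{\log(2+m/\eps^2)} .
\end{equation}
To see this, use Cauchy--Schwarz with $L_1$ for $k\le\eps^2/L_1^2$, with $L_3$ for $k\ge L_3^2/\eps^2$, and with $L_2$ in between.

In both parts of the theorem $L_2(0)\le\eps$. Proposition~\ref{prop:compare} with $M=1/\delta$ gives $(L_1L_3)(0)\le C(\delta)m_0$. By \eqref{log}, $\nm{\rho(0)-1}_{L^\infty}\le1/2$ once $\eps_0(m_0,\delta)$ is small. We may therefore take $M=2$ from now on, and all constants are absolute. In particular $(L_1L_3)(0)\lec m_0$.

Apply Theorem~\ref{thm:main}, with $\ell=\eps$ in part 1 and $\ell=L_4(0)$ in part 2. This gives the lifespans, and $L(t)\lec\eps$ in part 1. Taking $\eps_0\le m_0$, we also get $(L_1L_3)(t)\lec m_0$. Hence $E_1(t)E_3(t)\lec m_0^2$ by Proposition~\ref{prop:compare}.

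By \eqref{log}, both $\nm{\rho(t)-1}_{L^\infty}$ and the control norm $\mathsf A(t)$ of Appendix~\ref{app:local} remain small. Also $L_{5/2}$ remains bounded. So Theorem~\ref{thm:local}(b), with $s=J-1/2$, shows that the regularity of the data persists.
\end{proof}

\subsection{The multilinear estimates}\label{sec:multi}
Fix $r\ge3$. We work at one time, and assume \eqref{M} and
\[
N:=L_2+L_r\le1 .
\]
Let $\tau=0$ if $r>3$, and $\tau=1$ if $r=3$. The case $\tau=1$ matters only for Proposition~\ref{prop:compare}. Define
\[
\gamma_{m,n}(k)=\begin{cases}|k|^{m/2},&|k|\le1,\\ |k|^{n/2},&|k|\ge1,\end{cases}
\qquad \nm f_{m,n}=\nm{\gamma_{2-m,\,r-n}\hat f}_{L^2},
\]
and let $X_{m,n}$ be the corresponding space. We call $m$ the \emph{low index} and $n$ the \emph{high index}. The space grows when $m$ decreases or $n$ increases. We have $X_{2,n}=H^{(r-n)/2}$, and the dual of $X_{m,n}$ is $X_{4-m,\,2r-n}$.

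Put $X_n=X_{\min(n,3),\,n}$. This will be the space of $u_n$; note that $\nm{u_0}_{X_0}+\nm{u_1}_{X_1}\approx N$.

By Lemma~\ref{lem:toeplitz}, $\nm{v_p-p}_{p,p}\lec N$. Moreover, for integers $n$,
\begin{equation}\label{Lambda}
\nm{\Lambda f}_{X_{n+2}}\lec\nm f_{X_n}\qquad(0\le n\le2r-3).
\end{equation}
Indeed, $f\mapsto P(\bar\rho f)$ is bounded on $X_0$ and $X_1$ by Lemma~\ref{lem:toeplitz}(a), and on $X_{2,n}$ for $n\ge2$ by Lemma~\ref{lem:toeplitz}(b). In each case $\partial P(\bar\rho f)\in X_{n+2}$. Multiplication by $\rho$ is bounded on $X_{2,n+2}$ by part (b). It is bounded for the additional weight $k^{-1/2}1_{k\le1}$ by part (a).

The next three results follow from Lemmas~\ref{lem:L1} and \ref{lem:high}. Those lemmas reduce each estimate to checking that a \emph{low total} is at least $4$ and a \emph{high total} is at most $2r$.

\begin{lemma}\label{lem:Q}
Let $m_i,n_i\ge0$ and $\sum m_i\ge4$. Assume either that $\sum n_i\le2r$, or that $\sum n_i\le2r+1$ and both high indices in one of the groups are at least $1$. Then
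\[
|\Q(f_1,f_2;f_3,f_4)|\lec\prod_i\nm{f_i}_{m_i,n_i}.
\]
\end{lemma}

\begin{proof}
The hypotheses are symmetric within each group, so we may restrict to $k_1\ge k_2$ and $k_3\ge k_4$. Then $k_1\sim k_3$ and $\mu=\min(k_2,k_4)$. Take $f_1,f_3$ as the high pair and apply \eqref{pair} to $f_2,f_4$. The low total is $\sum m_i$. The high total is $n_1+n_3+(n_2-1)_++(n_4-1)_+\le2r$.
\end{proof}

In particular, by duality,
\begin{equation}\label{S}
\nm G_{X_1}\lec N^3,\qquad \nm{Sf}_{X_n}\lec N^2\nm f_{X_n}\quad(1\le n\le2r-1).
\end{equation}

\begin{lemma}\label{lem:B}
Let $m,n\ge0$. If $m+p\ge1$ and $1\le n+p+\tau\le2r-2$, then
\[
\nm{\rho B(\phi_p,f)}_{2,\,n+p+\tau}\lec N\nm f_{m,n}.
\]
Also $\nm{\rho B(u,f)}_{1,1}\lec N\nm f_{0,0}$ and $\nm{B(u,f)}_{L^\infty}\lec N\nm{f'}$.
\end{lemma}

\begin{proof}
The $L^\infty$ bound is Hilbert's inequality \eqref{hilbert}. Let $(m',n')$ be $(2,n+p+\tau)$ in the first estimate and $(1,1)$ in the second. Test $B(\phi_p,f)$ against $g\in X_{4-m',\,2r-n'}$, and take the two largest frequencies as the high pair.

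If $g$ is in the high pair, bound the symbol by the frequency of the third function, and use \eqref{single} with $\vartheta=1$. Otherwise bound the symbol by $K=\gamma_{2,2}(K)$, and use \eqref{single} with $\vartheta=0$ for $g$. In both cases the low total is $m+p+5-m'\ge4$, and the high total is $n+p+\tau+2r-n'\le2r$. So $B(\phi_p,f)\in X_{m',n'}$.

The factor $\rho$ is handled by Lemma~\ref{lem:toeplitz}(b) in the first estimate. In the second we use that $X_{1,1}\cap L^\infty=\dot H^{1/2}\cap\dot H^{(r-1)/2}\cap L^\infty$ is an algebra.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:leibniz}
Let $p\in\{0,1\}$, and let $n_i\ge0$ be integers with $\sum n_i+p+\tau\le2r$.

(a) If $n_1+n_2+n_3\ge1$ and $n_4\ge2$, then
\[
|\D_p(f_1,f_2;f_3,f_4)|\lec N\nm{f_1}_{X_{n_1}}\nm{f_2}_{X_{n_2}}\nm{f_3}_{X_{n_3}}\nm{f_4}_{2,n_4}.
\]

(b) If $r>3$, $\sum n_i+p\ge4$, and at least two of the $n_i$ are non-zero, then
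\[
|\D_p(f_1,f_2;f_3,f_4)|\lec N\prod_i\nm{f_i}_{X_{n_i}}.
\]
\end{proposition}

\begin{proof}
Normalize the norms of the $f_i$ to be $1$, and write $v=v_p$ and $\phi=\phi_p$. By \eqref{V},
\begin{equation}\label{split}
\D_p=\mathcal K-\sum_{i=1}^4\Q(\dots\rho B(\phi,f_i)\dots),\qquad\mathcal K=\sum_{i=1}^4\Q(\dots vf_i'\dots).
\end{equation}

{\sf Step 1}. \emph{The symbol of $\mathcal K$.}
Let $k_0$ be the frequency of $v$, so that $k_0+k_1+k_2=k_3+k_4$. Let $(s_i)=(1,1,-1,-1)$, and let $\mu_i$ be $\mu(k_1,\dots,k_4)$ with $k_i$ replaced by $k_i+s_ik_0$. Up to a constant factor, the symbol of $\mathcal K$ is
\[
\sigma=\sum_is_ik_i\mu_i=-k_0\mu+\sum_is_ik_i(\mu_i-\mu).
\]
If $k_i=\mu$, then $k_i|\mu_i-\mu|\le|k_0|\mu$. If $k_i>\mu$, then $|\mu_i-\mu|\le\min(|k_0|,\mu)$, and the difference vanishes unless $k_i\le\mu+|k_0|$. Therefore
\begin{equation}\label{sigma}
|\sigma|\lec|k_0|\min(k_1,k_2,k_3,k_4).
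\end{equation}
In particular the constant part of $v$ does not contribute.

{\sf Step 2}. \emph{Proof of (a).}
Let $H=\{f_1,f_2,f_3\}$. The last term of $\D_p$ is $(H,V_pf_4)$. Moving $V_p$ off $f_4$ by Lemma~\ref{lem:adjoint}, we get
\begin{equation}\label{opform}
\D_p=\tilde{\mathcal K}-\sum_{i=1}^3\Q(\dots\rho B(\phi,f_i)\dots)+(\rho B(\phi,H),f_4)-(S_pH,f_4),
\end{equation}
where
\[
\tilde{\mathcal K}=\sum_{i=1}^3\Q(\dots vf_i'\dots)-(vH',f_4)=\mathcal K+(v'H,f_4).
\]

Let $\kappa$ and $\kappa^*$ be the least and the greatest of $k_1,k_2,k_3$. The first expression for $\tilde{\mathcal K}$ shows that its symbol $\tilde\sigma$ is $O(\kappa\kappa^*)$. The second expression and \eqref{sigma} show that it is $O(\kappa|k_0|)$. So if $l_1\le l_2\le l_3\le l_4$ are the numbers $|k_0|,k_1,k_2,k_3$ in increasing order, then
\[
|\tilde\sigma|\lec l_1l_3 .
\]
Apply \eqref{pair} to the functions at the frequencies $l_1,l_2$. There are two cases.

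If $l_3\le l_4/6$, then $k_4\sim l_4$. These two frequencies form the high pair, and we apply \eqref{single} with $\vartheta=1$ at $l_3$.

Otherwise $l_3,l_4$ form the high pair. We bound $l_3$ by a multiple of $K$, and apply \eqref{single} with $\vartheta=0$ to $f_4$.

In both cases the low total is $p+3+\sum_{i\le3}\min(n_i,3)\ge4$, and the high total is at most $\sum n_i+p+\tau\le2r$. Hence $|\tilde{\mathcal K}|\lec N$.

Now consider the sum in \eqref{opform}. If $n_i+p\ge1$, Lemma~\ref{lem:B} puts $\rho B(\phi,f_i)$ in $X_{2,\,n_i+p+\tau}$, and the first alternative of Lemma~\ref{lem:Q} applies. If $n_i=p=0$, it lies in $X_{1,1}$. Then the low indices add up to at least $4$, and the high indices to at most $2r+1$. Three of the high indices are non-zero, so the second alternative applies.

Finally let $n=n_1+n_2+n_3$. By Lemma~\ref{lem:Q}, $\nm H_{1,n}\lec1$. By Lemma~\ref{lem:B}, $\rho B(\phi,H)$ is $O(N)$ in $X_{2,\,n+p+\tau}$, which embeds in the dual of $X_{2,n_4}$. The last term of \eqref{opform} vanishes if $p=1$. If $p=0$, it has low indices $1,1,0,2$ and high indices $1,n,0,n_4$, so it is $O(N^2)$ by Lemma~\ref{lem:Q}.

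{\sf Step 3}. \emph{Proof of (b).}
The form $\D_p$ has the symmetries of $\Q$. So if some $n_i\ge2$, we may take $i=4$ and use (a). Otherwise, by symmetry and the inclusion $X_0\subset X_{0,1}$, it suffices to treat $f_1,f_2,f_3\in X_1$ and $f_4\in X_{1-p,\,1}$.

We use \eqref{split}. By Lemma~\ref{lem:B}, each $\rho B(\phi,f_i)$ is $O(N)$ in $X_{2,\,1+p}$, so Lemma~\ref{lem:Q} bounds the sum. For $\mathcal K$, \eqref{sigma} gives
\[
|\sigma|\lec|k_0|\,(k_1k_2k_3)^{1/12}\,k_4^{3/4}.
\]
Absorb these powers into the five functions. Their low indices become $p+2$, $\frac76$, $\frac76$, $\frac76$, $\frac52-p$, all greater than $1$. Their high indices become $p+2$, $\frac76$, $\frac76$, $\frac76$, $\frac52$. Take the two largest frequencies as the high pair, and apply \eqref{single} with $\vartheta=0$ to the other three. The low total is $5$, and the high total is at most $\frac{11}2<2r$.
\end{proof}

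\subsection{The proof of Theorem~\ref{thm:energy}}\label{sec:energyproof}
Let $r\ge\max(j,3)$ and $N\le1$. By \eqref{Lambda} and \eqref{S},
\begin{equation}\label{sizes}
\nm{u_n}_{X_n}\lec N,\qquad\nm{G_n}_{X_n}\lec N^3\qquad(n\le2j-1).
\end{equation}
Every monomial of $C_j$ has at least two non-zero exponents, and so satisfies $\sum\min(n_i,3)\ge4$. The condition on the low indices in Lemma~\ref{lem:Q} holds in the same way for all the terms below.

{\sf Step 1}. \emph{$\E_j\approx L_j^2$ for $j\ge1$.}
By \eqref{energy} and Lemma~\ref{lem:toeplitz}(a),
\[
\E_j\approx\nm{u_j}^2+\nm{u_{j-1}}_{\dot H^{1/2}}^2,\qquad \nm{u_2}\approx\nm{u'}.
\]
This settles $j=1,2$, with no smallness assumption.

For $j\ge3$ we use induction. Take $r=j$, and rescale so that $L_j=1/2$. The upper bound follows from \eqref{sizes}. By Lemma~\ref{lem:toeplitz}, $\nm{f'}_{H^s}\approx\nm{\Lambda f}_{H^s}$ for $0\le s\le(j-1)/2$. Hence
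\[
L_j\lec\nm{u_2}_{2,2}+\nm{u_3}_{2,3},\qquad \nm{u_n}_{2,n}\lec\nm{u_n}+\nm{u_{n+2}}_{2,\,n+2}\quad(2\le n\le j-2).
\]
Here $X_{2,j-1}=H^{1/2}$ and $X_{2,j}=L^2$. Iterating, and using $\nm{u_n}^2\le\E_n\lec L_n^2$ for $n<j$, we find
\[
L_j\lec\E_j^{1/2}+\sum_{2\le n<j}L_n .
\]
By convexity the sum is small when $L_2$ is small, and it can be absorbed.

{\sf Step 2}. \emph{$\fE_j\approx L_j^2$.}
By \eqref{sizes} and Lemma~\ref{lem:Q}, we have $|[C_j]|\lec N^4$ and $|(G,G_{2j-1})|\lec N^6$. Take $r=\max(j,3)$ and rescale so that $L_r=L_2$. This gives the scaling invariant bound $|\fE_j-\E_j|\lec L_2^2L_j^2$.

{\sf Step 3}. \emph{Reduction to one sextic term.}
From now on $r>3$. By \eqref{rule1} and Proposition~\ref{prop:leibniz}(b), $[\pi_2\tilde C_j]=O(N^5)$.

Let $e_n=\T u_n-u_{n+1}$. By Proposition~\ref{prop:structure},
\[
e_0=e_1=0,\qquad e_{n+2}=-\Lambda(e_n+Su_n).
\]
So for $n\le2j-1$, \eqref{Lambda} and \eqref{S} give
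\begin{equation}\label{en}
e_n=O_{X_n}(N^3)\quad(n\text{ odd}),\qquad e_n=G_{n+1}+O_{X_n}(N^3)\quad(n\ge2\text{ even}).
\end{equation}
By \eqref{rule0} and Proposition~\ref{prop:leibniz}(b), $\frac d{dt}[C_j]-[\pi_1C_j]$ equals $O(N^5)$ plus the terms obtained from $[C_j]$ by replacing one $u_n$ with $e_n$.

The remainders in \eqref{en} contribute $O(N^6)$, by Lemma~\ref{lem:Q}. The terms with $G_{n+1}$ have high indices that add up to $2j+1$. They too are $O(N^6)$, unless each group contains the index $0$. The exceptional terms are
\[
I_n=\Re\Q(G_{n+1},u;u_{2j-n},u),\qquad n=2,4,\dots,2j-2,
\]
and each monomial counted in $c_j$ produces two of them.

For $n\le2j-4$, apply \eqref{rule1} and Proposition~\ref{prop:leibniz}(b) to $(G_{n+1},u;u_{2j-n-2},u)$. The two terms in which $\Lambda$ falls on $u$ are $O(N^6)$ by Lemma~\ref{lem:Q}. Hence $I_n=I_{n+2}+O(N^6)$. Writing $I=I_{2j-2}$ and using Lemma~\ref{lem:poly}, we conclude that
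\begin{equation}\label{onlyI}
\tfrac d{dt}\big(\E_j-[C_j]\big)=-2c_jI+O(N^5).
\end{equation}

{\sf Step 4}. \emph{The sextic correction.}
By \eqref{power}, \eqref{S} and \eqref{sizes},
\[
\tfrac d{dt}(G,G_{2j-1})=2\Re(\T G,G_{2j-1})+O(N^8).
\]
Expand $\T G$ by \eqref{ruleH}, using $G=\{u_1,u,u\}+\{u,u,u_1\}$ and $f_4=G_{2j-1}$. The terms with $\D_0$ or $S$ are $O(N^7)$, by Proposition~\ref{prop:leibniz} and \eqref{S}. All the other terms but one have a group with two non-zero indices, so they are $O(N^6)$. The exception is $\Q(u_2,u;u,G_{2j-1})$, whose real part is $I$. Thus
\[
\tfrac d{dt}(G,G_{2j-1})=2I+O(N^6).
\]
Together with \eqref{onlyI}, this gives $|\frac d{dt}\fE_j|\lec N^5$. Rescale so that $L_r=L_2$. The bound then becomes the scaling invariant inequality in \eqref{quintic}. \qed

\subsection{The proof of Propositions~\ref{prop:low} and \ref{prop:compare}}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
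The equivalence was shown in Step 1 of \S\ref{sec:energyproof}. By \eqref{exact},
\[
\tfrac d{dt}\E_1=(Su_1,u_1)-2\Re(Su_0,u_2).
\]
Apply Lemma~\ref{lem:Q} with $r=4$. Measure the factor $u_1$ that occurs in the definition of $S$ by $\nm{u_1}_{2,1}\lec L_1+N$, and the other factors by \eqref{sizes}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
The formulas below express $E_1$ and $E_3$ through $(u,\rho)$ by multilinear operators that are continuous for the norm $L_1+L_3$. So we may assume that the solution is smooth. Take $r=3$ and rescale so that $L_3=L_2$. Then $X_{2,2}=H^{1/2}$, $X_{2,3}=L^2$ and $X_1=\dot H^{1/2}\cap\dot H^1$.

{\sf Step 1}. Let $g_n=(\T+S)^nu$. By \eqref{intertwine}, $\rho\,\partial\Theta^{(j)}=\T^ju$. Hence $\Theta^{(2)}=-iP(\bar\rho u)$, and then $\Theta^{(n+2)}=-iP(\bar\rho g_n)$. Therefore
\[
E_j=(\Lambda g_{j-1},g_{j-1})+\Re(\T^ju,g_j).
\]
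We have $\T^3u=\T u_2=u_3+G_3$, and
\[
g_1=u_1+G,\qquad g_2=u_2+\T G+Sg_1,\qquad g_3=\T u_2+\T^2G+\T Sg_1+Sg_2 .
\]
In particular $E_1-\E_1=\Re(G,u_1)$. This is $O(N^2L_1^2)$, by Lemma~\ref{lem:Q} with both factors $u_1$ placed in $X_{2,3}$.

For $E_3$ it suffices to show that $g_2-u_2=O_{H^{1/2}}(N^2)$ and $g_3-u_3=O_{L^2}(N^2)$. Indeed, then $|E_3-\E_3|\lec N^3\approx L_2L_3^2$.

Use Lemma~\ref{lem:Q}, \eqref{ruleH} and Proposition~\ref{prop:leibniz}(a), with a test function in $X_{2,4}$. They show that $Sg_1$ and $\T G$ are $O(N^3)$ in $H^{1/2}$. This gives the bound for $g_2$, and it shows that $\T g_1$ is $O(N)$ in $X_2$. With a test function in $X_{2,3}$, the same argument shows that $\T Sg_1$ and $Sg_2$ are $O(N^3)$ in $L^2$. Also $\nm{G_3}\lec N^3$. It remains to bound
\begin{equation}\label{TTG}
\T^2G=D_t^2G-D_t\big(\rho B(u,G)\big)-\rho B(u,\T G)
\end{equation}
in $L^2$. Lemma~\ref{lem:B} handles the last term.

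{\sf Step 2}. Write $h=\alpha-\beta$ and $\Delta f=f(\alpha)-f(\beta)$. From $\int(1-\cos kh)h^{-2}dh=\pi|k|$ we obtain, for holomorphic arguments,
\[
B(\phi,f)=\frac1{2\pi i}\int\frac{\overline{\Delta\phi}\,\Delta f}{h^2}\,d\beta,\qquad
\{f_1,f_2,f_3\}=\frac1{2\pi}\int\frac{\Delta f_1\,\Delta f_2\,\overline{\Delta f_3}}{h^2}\,d\beta .
\]
Applying $D_t$ to such an integral amounts to applying $\mathfrak D+\omega$ to its numerator, where
\[
\mathfrak D=\partial_t+b(\alpha)\partial_\alpha+b(\beta)\partial_\beta,\qquad\omega=b'(\beta)-2\Delta b/h .
\]
Note that $\mathfrak D\Delta f=\Delta D_tf$. If $\mathcal M$ denotes the maximal function, then
\[
|\omega|\lec\mathcal Mb'(\beta),\qquad|\mathfrak D\omega|\lec\mathcal M(D_tb)'(\beta)+\big(\mathcal Mb'(\beta)\big)^2 .
\]
Hardy's inequality gives $\sup_\alpha\int|\Delta f|^2h^{-2}d\beta\lec\nm{f'}^2$. By Cauchy--Schwarz and Schur's test,
\begin{equation}\label{schur}
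\begin{gathered}
\Big\|\int\frac{|\Delta f\,\Delta g|}{h^2}\,d\beta\Big\|\lec\nm{f'}\nm g_{\dot H^{1/2}},\\
\Big\|\int\frac{|\Delta f\,\Delta g|}{h^2}\big(|\psi(\alpha)|+|\psi(\beta)|\big)d\beta\Big\|\lec\nm{f'}\nm{g'}\nm\psi .
\end{gathered}
\end{equation}

We use $D_t=\T+\rho B(u,\cdot)$, Step 1 and Lemma~\ref{lem:B}. They show that the following functions are $O(N)$:
\begin{itemize}
\item $D_tu$, $u_1$ and $G$, in $\dot H^{1/2}\cap\dot H^1$;
\item $D_tu_1=-iD_t\rho$, $D_tG$ and $b'$, in $H^{1/2}\subset L^2\cap L^4$;
\item $D_tu_2$, in $L^2$.
\end{itemize}
So \eqref{schur} and the $L^\infty$ bound of Lemma~\ref{lem:B} give
\[
\nm{D_t(\rho B(u,f))}\lec N^2\qquad\text{for }f=u,\ u_1,\ G .
\]
This bounds the second term of \eqref{TTG}. It also shows that $\nm{D_t^2u}+\nm{D_t^2u_1}\lec N$. From $b'=2\Re(iu_2/\rho)$ and $(D_tb)'=D_tb'+b'^2$ we get $\nm{(D_tb)'}\lec N$.

Finally,
\[
D_t^2G=\frac1{2\pi}\int(\mathfrak D+\omega)^2\big(\Delta u_1|\Delta u|^2+\overline{\Delta u_1}(\Delta u)^2\big)\frac{d\beta}{h^2}.
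\]
Ignore conjugations, and recall that $|\Delta u_1|\lec1$. The term $\Delta u_1(\Delta D_tu)^2$ is covered by the first bound in \eqref{schur}. Every other term is a product of two differences of functions among $u,D_tu,u_1$ with one of
\[
\Delta D_t^2u,\quad\Delta D_t^2u_1,\quad\Delta D_tu_1,\quad\omega\,\Delta D_tu_1,\quad\omega\,\Delta u_1,\quad(\mathfrak D\omega+\omega^2)\,\Delta u_1 .
\]
Each of these is bounded by $\psi(\alpha)+\psi(\beta)$ for some $\psi$ with $\nm\psi\lec N$. The second bound in \eqref{schur} applies, and $\nm{D_t^2G}\lec N^2$.
\end{proof}

\appendix

\section{The local theory}\label{app:local}

The papers \cite{hit,ait} write \eqref{ww} in the unknowns $\mathbf W=1/\rho-1$ and $R=u$. They use the space $\mathcal H^s$ with norm $\nm{\langle\partial\rangle^s(\mathbf W,R)}_{L^2\times\dot H^{1/2}}$. Under \eqref{M}, membership in $\mathcal H^s$ means that $L_1+L_{2s+1}<\infty$. Their control norms are
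\begin{gather*}
\mathsf A=\nm{\mathbf W}_{L^\infty}+\nm{\rho-1}_{L^\infty}+\nm{|\partial|^{1/2}R}_{L^\infty\cap B^0_{\infty,2}},\\
\mathsf B=\nm{|\partial|^{1/2}\mathbf W}_{BMO}+\nm{R'}_{BMO},\qquad
\mathsf A_{1/4}=\nm{\mathbf W}_{\dot B^{1/4}_{\infty,2}}+\nm R_{\dot B^{3/4}_{\infty,2}} .
\end{gather*}

\begin{theorem}\label{thm:local}
(a) \cite[Theorem 1]{hit} Let $n\ge1$ be an integer. Equation \eqref{ww} is locally well-posed in $\mathcal H^n$ for data with $\inf|1+\mathbf W|>0$. The solution continues as long as $\mathsf A$ and $\mathsf B$ stay bounded.

(b) \cite[Theorem 3]{ait} Let $s\ge3/4$ be real. Equation \eqref{ww} is locally well-posed in $\mathcal H^s$ for data with $\mathsf A$ small. The solution continues as long as $\mathsf A$ stays small and $\mathsf A_{1/4}\in L^2_t$.
\end{theorem}

Under \eqref{M}, the norm $\mathsf A$ is bounded by a multiple of the left side of \eqref{log}, and hence of $L_1+L_3$. By Sobolev embedding, $\mathsf B\lec L_3$ and $\mathsf A_{1/4}\lec L_{5/2}$.

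\section{Elementary inequalities}\label{app:ineq}

The notation is that of \S\ref{sec:multi}. Part (a) of the first lemma is the classical triangularity of Toeplitz operators. It is the reason why $\rho$ need not be close to $1$.

\begin{lemma}\label{lem:toeplitz}
Assume \eqref{M}.

(a) Let $f$ be holomorphic and let $w\ge0$ be a weight on $(0,\infty)$. If $w$ is non-increasing, then $\nm{w\,\widehat{\rho f}}\approx\nm{w\hat f}$. If $w$ is non-decreasing, then $\nm{w\,\widehat{P(\bar\rho f)}}\approx\nm{w\hat f}$.

(b) If $N\le1$, multiplication by $\rho^{\pm1}$ or $\bar\rho^{\pm1}$ is bounded on $H^s$ for $|s|\le(r-1)/2$. Equivalently, it is bounded on $X_{2,n}$ for $1\le n\le2r-1$.
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi^*$ project onto the frequencies in $[0,K]$ and in $[K,\infty)$. Since $\rho$ is holomorphic,
\[
\Pi(\rho f)=\Pi(\rho\,\Pi f),\qquad\Pi^*(\bar\rho f)=\Pi^*(\bar\rho\,\Pi^*f).
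\]
This gives the upper bounds in (a), with constant $M$, when $w$ is an indicator function. The general case follows by writing $w^2$ as a superposition of indicator functions. The inverse operators are $f\mapsto f/\rho$ and $f\mapsto P(f/\bar\rho)$, and they obey the same bounds.

For (b), the functions $\rho^{\pm1}$ are bounded in $L^\infty\cap\dot H^{(r-1)/2}$, by the standard composition estimate. Their parts at frequencies $\lec1$ have bounded derivatives of every order. The remaining parts are bounded in $H^{(r-1)/2}$. Since $(r-1)/2>1/2$, the usual product law applies.
\end{proof}

Recall Hilbert's inequality
\begin{equation}\label{hilbert}
\iint\frac{|F(k)F^*(l)|}{\max(|k|,|l|)}\,dk\,dl\lec\nm F\,\nm{F^*}.
\end{equation}

\begin{lemma}\label{lem:L1}
Let $m,n,m',n',\vartheta\ge0$, and let $\nm f_{m,n}=\nm g_{m',n'}=1$. For $K>0$,
\begin{gather}
\iint_{|k|,|l|\lec K}\min(|k|,|l|)\,|\hat f(k)\hat g(l)|\,dk\,dl\lec\gamma_{m+m',\ (n-1)_++(n'-1)_+}(K),\label{pair}\\
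\int_{|k|\lec K}|k|^\vartheta|\hat f(k)|\,dk\lec\gamma_{m+2\vartheta-1,\ (n+2\vartheta-2)_++\tau}(K)\qquad\text{if }m+2\vartheta>1.\label{single}
\end{gather}
\end{lemma}

\begin{proof}
Write $|\hat f|=\gamma_{m-2,\,n-r}F$ with $\nm F=1$. Since $r\ge3$, we have $|k|\,|\hat f|\le\gamma_{m,(n-1)_+}F$, and this weight is non-decreasing in $|k|$. Now \eqref{pair} follows from $\min(|k|,|l|)=|kl|/\max(|k|,|l|)$ and \eqref{hilbert}.

Inequality \eqref{single} is Cauchy--Schwarz. At high frequencies the exponent is $(n+2\vartheta+1-r)_+$, with a logarithm in the borderline case. The logarithm is absorbed by $r>3$ or by $\tau=1$.
\end{proof}

\begin{lemma}\label{lem:high}
Consider a form $\int\sigma\prod_i\hat f_i(k_i)$ on a hyperplane $\sum\pm k_i=0$, where some factors may be conjugated. Restrict it to a region in which two frequencies satisfy $|k_1|\sim|k_2|$ and all others are $\lec|k_1|$. We call these two the high pair.

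Suppose that for $|k_1|\sim K$ we have $|\sigma|\le\sigma_K$, where $\sigma_K$ depends only on the other frequencies, and
\[
\int_{|k_i|\lec K,\ i\ge3}\sigma_K\prod_{i\ge3}|\hat f_i(k_i)|\,dk_i\le\Gamma\,\gamma_{m,n}(K).
\]
If the low total $m+m_1+m_2$ is at least $4$ and the high total $n+n_1+n_2$ is at most $2r$, then the form is $O(\Gamma\nm{f_1}_{m_1,n_1}\nm{f_2}_{m_2,n_2})$.
\end{lemma}

\begin{proof}
For dyadic $K$, fix the other frequencies and apply Cauchy--Schwarz in $k_1$. The contribution of $|k_1|\sim K$ is then at most a multiple of
\[
\Gamma\,\gamma_{m+m_1+m_2-4,\ n+n_1+n_2-2r}(K)\,a_K\,a_K^* .
\]
Here $a_K$ and $a_K^*$ are the norms, in $X_{m_1,n_1}$ and $X_{m_2,n_2}$, of the parts of $f_1$ and $f_2$ at frequencies $\sim K$. The weight is at most $1$, and we sum over $K$ by Cauchy--Schwarz.
\end{proof}

\end{document}
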